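# Composite Inflation confronts ACT, SPT and BICEP/Keck: a Gap in the Allowed Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what present CMB data imply for composite inflation, for any non-minimal coupling $\xi$, bare Planck mass $M^2$, confining scale and number of e-foldings. We work at lowest order in slow roll. For a heavy composite state, one combination of $n_s$ and $r$ measures the condensate at horizon exit, and these parameters drop out of it. For glueball inflation (GI), we prove that the field is either within 6% of its vacuum value or more than $10^3$ times larger. For super-glueball inflation (SgbI), the corresponding numbers are 2% and $10^6$. In the large-field window the Hubble rate exceeds the confining scale, and this is the only window open to the original models, which have $\xi\ge0$ and $M^2>0$. The window near the vacuum requires $\xi M^2<0$. It can give $n_s=0.9728$ with $r\simeq0.004$–$0.005$ and a Hubble rate far below the confining scale, which the tilt then fixes. A coupling to the local operator $R\,{\rm Tr}\,G^2$ achieves the same with $M^2>0$.

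## 1 Introduction

Inflation accounts for the flatness of the universe and for the origin of its structure, but it does not tell us what the inflaton is. One possibility is a bound state of a four-dimensional strongly coupled theory, non-minimally coupled to gravity [1–3]. For Yang-Mills and super Yang-Mills theories the potential is then fixed by anomalies.

Channuie and Karwan [4] compared three such models with Planck and BICEP2: minimal composite inflation (MCI), GI and SgbI. They derived predictions for $\xi\ll1$ and $\xi\gg1$, and studied the dependence on the confining scale $\Lambda$ numerically. At large $\xi$ they found $r\simeq12/{\cal N}^2$, $4/{\cal N}$ and $8/{\cal N}$ respectively, where ${\cal N}$ is the number of e-foldings.

The data have since changed. Combining Planck, ACT, SPT and BICEP/Keck, the authors of [5] obtain $n_s=0.9682\pm0.0032$ and $r<0.034$ (95% CL). Adding DESI gives $n_s=0.9728\pm0.0029$ and $r<0.035$. The scalar amplitude is $A_s\simeq2.1\times10^{-9}$ [6]. The GI and SgbI values of $r$ quoted above are therefore excluded.

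Other parts of the parameter space have been explored. A small logarithmic correction to a quartic potential raises the tilt [7,8], and the authors of [9] recently applied this to gluodynamics. The authors of [10] scanned the Coleman-Weinberg potential, which has the GI form. They showed that the Starobinsky predictions [11] also arise near its minimum when $|\xi|$ and the vacuum value are large (see also [12]). These works use limits and scans, and do not give a bound on the condensate valid for all parameters.

Here we obtain such a bound by inverting the problem. The new results are the identity (13), the gaps (25) and (30) with their sign rules, and the locally coupled glueball model of section 4.4. In section 2 we introduce the models and their evolution equations. In section 3 we express the condensate through the observables. In section 4 we apply the data to each model, and section 5 contains our conclusions.

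## 2 Composite Setup and Background Evolution

In terms of a field $\varphi$ of dimension one, the Jordan-frame action is

$$
{\cal S}=\int d^4x\sqrt{-g}\left[\frac F2R-\frac G2(\partial\varphi)^2-V(\varphi)\right],\qquad F=M^2+\xi\,w(\varphi).\tag{1}
$$

Here $G>0$ is constant, and $w=\varphi^2$ except in section 4.4. We use the metric formulation. The vacuum is at $\varphi=v$, and our units are set by the observed Planck mass, $F(v)=1$. Both $M^2$ and $\xi$ may have either sign, whereas [4] takes both positive. We write

$$
V=h^2,\qquad h=\sqrt\lambda\,v^2\hat h(\tau),\qquad \tau=e^{\ell}=\frac{\varphi^2}{v^2},\qquad b=\frac G{\sqrt\lambda},\tag{2}
$$

where $\hat h$ has the sign of $\tau-1$. The three models are as follows.

| Model | $V$ | $\hat h^2$ | $\lambda$ | $b$ |
|---|---|---|---|---|
| MCI | $\frac\kappa4(\varphi^2-v^2)^2$ | $(\tau-1)^2$ | $\kappa/4$ | $2/\sqrt\kappa$ |
| GI | $2\varphi^4\ln\frac\varphi\Lambda+\frac{v^4}2$ | $\tau^2(\ell-\frac12)+\frac12$ | $1$ | $16$ |
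| SgbI | $4\alpha N_c^2\varphi^4\ln^2\frac\varphi\Lambda$ | $\tau^2\ell^2$ | $\alpha N_c^2$ | $9N_c/\alpha^{3/2}$ |

For GI, $v=e^{-1/4}\Lambda$, and we keep the constant that cancels the vacuum energy, as in [2]. For SgbI, $v=\Lambda$, and a factor $N_c^2$ is absorbed in $\xi$. We leave $\lambda$ and $b$ general below.

We assume that the pivot scale exits the horizon while $F>0$ and the field rolls towards $v$. We also assume that this happens in the interval containing $v$ where $V_{\varphi\varphi}\ge0$. This interval is $\tau\ge1/3$ for MCI, $\ell\ge-2/3$ for GI and $\ell\ge-1/3$ for SgbI. It includes the whole region $\varphi>v$ considered in [4].

The Einstein-frame potential and canonical field are

$$
U=\frac V{F^2},\qquad \left(\frac{d\chi}{d\varphi}\right)^2=\frac GF+\frac32\frac{F_\varphi^2}{F^2}.\tag{3}
$$

It is useful to take $s=\ln|h|$ as the field coordinate and to define

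$$
\sigma=\frac{d\ln F}{ds}=\frac{\xi h}{Fh_w},\qquad z=1-\sigma,\qquad \beta=\frac{2Gh^2}{3Fh_\varphi^2},\qquad K=\sigma^2+\beta .\tag{4}
$$

We also need two functions that contain neither $\xi$ nor $M^2$:

$$
J=\frac{h\,h_{ww}}{h_w^2}=\frac{2VV_{ww}}{V_w^2}-1,\qquad \rho=\frac{2h\,w_{\varphi\varphi}}{h_\varphi w_\varphi}.\tag{5}
$$

Since $d\ln|h_w|/ds=J$ and $d\ln|h_\varphi|/ds=J+\rho/2$, differentiating (4) gives

$$
\frac{d\sigma}{ds}=\sigma(z-J),\qquad \frac{d\ln\beta}{ds}=1+z-2J-\rho .\tag{6}
$$

From (3), with $d{\cal N}=U\,d\chi/U_\chi$, we find

$$
\left(\frac{d\chi}{ds}\right)^2=\frac32K,\qquad \frac{d\ln U}{ds}=2z,\qquad \frac{d{\cal N}}{ds}=\frac{3K}{4z}.\tag{7}
$$

Rolling towards the vacuum therefore means $z>0$. For $w=\varphi^2$, with primes denoting $d/d\tau$,

$$
\rho=\frac{\hat h}{\tau\hat h'},\qquad \frac{M^2}F=1-\frac\sigma\rho .\tag{8}
$$

The Jordan-frame Hubble rate in slow roll, and the quantity $\beta$, can be written as

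$$
H^2=\frac V{3F}=\frac{\sqrt\lambda\,v^2|\hat h|\sqrt U}3,\qquad \beta=\frac{b\sqrt U}6\,\frac{|\hat h|}{\tau\hat h'^2}.\tag{9}
$$

Near the vacuum $\beta\simeq4H^2/m^2$, where $m^2=8\lambda v^2/G$ is the flat-space mass squared of the composite. Small $\beta$ thus means a heavy composite.

In all three models $\hat h(1)=0$, $\hat h'(1)=1$, $\hat h'>0$ and $\hat h''\ge0$ on our interval. For GI the last property follows from (24) below. For $\tau>1$, convexity gives $\hat h'\ge1$ and $\hat h\le(\tau-1)\hat h'$. For $\tau<1$, both $|\rho|$ and $|\rho|/\hat h'$ are largest at the lower end of the interval. Their values there are $(2,2)$, $(1.10,1.40)$ and $(0.5,0.75)$ for MCI, GI and SgbI. Hence

$$
0<\rho\le1-\frac1\tau\quad(\tau>1),\qquad |\rho|\le2,\qquad \beta\le\frac{b\sqrt U}3 .\tag{10}
$$

## 3 Power Spectrum and Spectral Index

We use the standard lowest-order expressions

$$
\epsilon=\frac{U_\chi^2}{2U^2},\qquad A_s=\frac U{24\pi^2\epsilon},\qquad r=16\epsilon,\qquad 1-n_s=\frac{d\ln(U/\epsilon)}{d{\cal N}} .\tag{11}
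$$

From now on, quantities are evaluated at horizon exit unless they are being integrated. Equation (7) gives

$$
r=\frac{64z^2}{3K},\qquad U=\frac32\pi^2A_s\,r=\frac{32\pi^2A_sz^2}K .\tag{12}
$$

Equation (6) gives $dz/ds=-\sigma(z-J)$ and $dK/ds=2K(z-J)+\beta(\sigma-\rho)$. Therefore

$$
1-n_s=\frac{4z}{3K}\left[2z+\frac{2\sigma(z-J)}z+2(z-J)+\frac{\beta(\sigma-\rho)}K\right].
$$

Using $\sigma+z=1$ and solving for $J$, we arrive at

$$
J=z+z^2-\frac38(1-n_s)K+\frac{z\beta(\sigma-\rho)}{2K}.\tag{13}
$$

No expansion in $\xi$ or $1/{\cal N}$ has been made. As a check, MCI with $\xi=0$ and $\varphi\gg v$ has $z=\rho=1$, $J=0$ and $K=\varphi^2/6$. This reproduces the quartic results $1-n_s=24/\varphi^2$ and $r=128/\varphi^2$.

For $\beta\to0$, Eq. (12) gives $q\equiv z/\sigma=\sqrt{3r}/8$, and (13) becomes

$$
J(\ell)=\frac38\;\frac{\sqrt{r/3}+r/4-(1-n_s)}{\left(1+\sqrt{3r}/8\right)^2}.\tag{14}
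$$

The left side depends only on the condensate in units of its vacuum value. The right side is observable, and measures the distance from the Starobinsky relation $1-n_s=\sqrt{r/3}+r/4$. Unlike a reconstruction from $n_s({\cal N})$ [13], this uses only the pivot scale and needs no assumption about reheating.

We shall also need the solution near the vacuum, again for $\beta\to0$. Regarding $h$ as a function of $F$, we expand

$$
Y(F)\equiv\frac{h}{h_F|_{F=1}}=(F-1)+c\,(F-1)^2+\dots\tag{15}
$$

The omitted terms change the effect of $c$ by a relative amount ${\cal O}(\ell)$. With $q=FY_F/Y-1$, Eqs. (12) and (13) give

$$
q=\frac{1+c(F^2-1)}Y,\qquad r=\frac{64}3q^2,\qquad 1-n_s=\frac83\left[q(1+2q)-\frac{2cF^2}Y\right].\tag{16}
$$

Integrating $d{\cal N}=3\,dF/(4Fq)$ by partial fractions yields

$$
{\cal N}=\frac34\left[\frac{1-2c}{\sqrt{c(1-c)}}\arctan\left(F\sqrt{\frac c{1-c}}\right)+\ln\frac{1-c+cF^2}F\right]_{F_e}^{F},\tag{17}
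$$

where $\epsilon=1$ gives $F_e=1+2/\sqrt3+{\cal O}(c)$. At leading order in $1/{\cal N}$, with $\vartheta=\frac83{\cal N}\sqrt c$,

$$
n_s\simeq1-\frac2{\cal N}\,\vartheta\cot\vartheta,\qquad r\simeq\frac{12}{{\cal N}^2}\frac{\vartheta^2}{\sin^2\vartheta}.\tag{18}
$$

Positive $c$ raises the tilt and negative $c$ lowers it. This is the known effect of an $R^3$ correction to Starobinsky inflation [14,15]. In our case, $c$ will be fixed by the strong dynamics.

## 4 Confrontation with Observations

We impose

$$
0.961\le n_s\le0.979,\qquad r\le0.035,\qquad 2.0\le10^9A_s\le2.2 .\tag{19}
$$

This range contains the $2\sigma$ intervals of both data combinations in [5].

Suppose first that $b\le100$. This covers GI, MCI with $\kappa\ge4\times10^{-4}$, and SgbI with $N_c\le11\alpha^{3/2}$. Equations (12) and (10) give $\sqrt U<3.38\times10^{-5}$ and $\beta<1.2\times10^{-3}$.

Next consider $r=\frac{64}3z^2/[(1-z)^2+\beta]$. It increases with $z$ on $(0,1]$, exceeds $21$ for $z\ge1$, and exceeds $0.035$ at $z=0.039$. Thus

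$$
0<z<0.039,\qquad 0.961<\sigma<1,\qquad 0.9235<K<1.0012 .\tag{20}
$$

With later use in mind we allow $|\rho|\le4$. The last term of (13) is then smaller in magnitude than $0.0033z$. The third term lies between $-0.01465$ and $-0.00727$. Inserting these values in (13), and using (12) for $U$, we obtain

$$
-0.0147<J<0.0334,\qquad z>J+0.0056,\qquad \sqrt U>7.94\times10^{-4}\,z .\tag{21}
$$

These bounds hold for every $\xi$, $M^2$, $\Lambda$ and ${\cal N}$.

A weaker bound holds with no condition on $b$, and hence for any number of colours. Take $w=\varphi^2$, $M^2\ge0$ and $\varphi>v$, as in [4]. By (8), $\sigma\le\rho$, so the last term of (13) is not positive. Eliminating $K$ with (12) gives

$$
J\le z-\left[\frac{8(1-n_s)}r-1\right]z^2\le z-3.8z^2\le\frac5{76}<0.0658 .\tag{22}
$$

If $J>0$, this also forces $z<1/3.8$. Then $1-1/\tau\ge\rho\ge1-z$ implies

$$
\tau>3.8 .\tag{23}
$$

### 4.1 Minimal Composite Inflation: $\hat h=\tau-1$

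The inflaton of [1] is the lightest composite state of a walking technicolor theory. Here $J=0$ and $c=0$ exactly, even with the mass term included. The model therefore lies on the Starobinsky line for every $v$, up to ${\cal O}(\beta)$.

Equations (16) and (17) give the familiar values $(n_s,r)=(0.9623,\,0.0040)$ for ${\cal N}=51$ and $(0.9650,\,0.0035)$ for ${\cal N}=55$. They are within $2\sigma$ of the CMB-only tilt. They lie $3.6\sigma$ and $2.7\sigma$ below the value obtained with DESI.

### 4.2 Glueball Inflation: $\hat h^2=\tau^2(\ell-\frac12)+\frac12$

The authors of [2] identified the inflaton with the glueball field $\Phi=\varphi^4$, whose potential saturates the trace anomaly [16,17]. They regard this description as valid up to scales of about $100\Lambda$. From (5),

$$
J=\frac{\ell-1+(\ell+1)e^{-2\ell}}{2\ell^2}=\frac{\ell\,e^{-\ell}}3\left(1+\frac{\ell^2}{10}+\dots\right).\tag{24}
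$$

The second form is the series of $e^{-\ell}(\ell\cosh\ell-\sinh\ell)/\ell^2$, and all terms in the bracket are positive. So $J$ has the sign of $\ell$, and $|J|\ge|\ell|e^{-\ell}/3$. Also, $J>(\ell-1)/(2\ell^2)$ for $\ell>0$.

The function $J$ has a single maximum on $\ell>0$. To see this, write

$$
\frac{dJ}{d\ell}=\frac{e^{-2\ell}g(\ell)}{2\ell^3},\qquad g=(2-\ell)e^{2\ell}-2\ell^2-3\ell-2 .
$$

The function $g$ and its first two derivatives vanish at $\ell=0$. Its third derivative, $(4-8\ell)e^{2\ell}$, changes sign once, from positive to negative. Integrating three times, so does $g$.

The inequalities above give $J(-0.0441)<-0.0147$, $J(0.113)>0.0336$ and $J(13.88)>0.03342$. Comparing with (21), we conclude that **for $b\le100$ and any $\xi$, $M^2$, $\Lambda$ and ${\cal N}$,**

$$
0.978<\frac\varphi v<1.059\qquad\text{or}\qquad\frac\varphi v>10^3 .\tag{25}
$$

We call these the inner and outer windows. The large-$\xi$ solution of [4] has $\ell\simeq2\sqrt{{\cal N}/3}\simeq8.6$ and lies in the gap between them.

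**The outer window.** Here $\sigma>0$ gives $\xi>0$. Moreover,

$$
1-\rho=\frac{1-e^{-2\ell}}{2\ell}<J+\frac1{2\ell^2}<J+0.0026<z .
$$

Hence $\sigma<\rho$, and $M^2>0$ by (8). For $\ell>13.88$ we have $\hat hJ>e^\ell\sqrt{\ell-\frac12}\,(\ell-1)/(2\ell^2)>1.3\times10^5$. Equations (9) and (21) then give

$$
\xi>0,\qquad M^2>0,\qquad \varphi>800\Lambda,\qquad H>5.8\,\lambda^{1/4}v .\tag{26}
$$

The condensate $\Phi$ exceeds its vacuum value by more than $10^{12}$. These solutions are legitimate for an elementary scalar with a running quartic coupling [7,8]. They lie outside the range in which [2] justifies the glueball description.

**The inner window.** For $\ell>0$, convexity and $\hat h\hat h'=\tau\ell$ give $\hat h^2\le(\tau-1)\tau\ell$. For $\ell<0$, convexity gives $|\hat h|\le1-\tau$. In both cases $|\hat h|<0.124$, and (9) yields

$$
H<1.2\times10^{-3}\,\lambda^{1/4}v .\tag{27}
$$

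If $\ell<0$, then $\sigma>0$ requires $\xi<0$, and so $M^2=1-\xi v^2>0$. On this branch $c<0$, and the tilt is lower than for MCI.

If $\ell>0$, then $\xi>0$ and $c>0$. Since $h$ is convex in $F$ and vanishes at $F=1$, we have $h\le(F-1)h_F$. This says that $F\ge1/z>25.6$. Equation (10) gives $\rho<0.107$. Using (8), and $\sqrt\lambda\,v^2=F\sqrt U/\hat h$ together with (21), we find

$$
M^2<-200,\qquad \lambda^{1/4}v>0.08 .\tag{28}
$$

Thus **the inner window requires $\xi M^2<0$.** With the signs used in [4], only the outer window remains.

**Both windows are populated.** Let $\beta\to0$ and take any point of (19) for which (14) gives $J>0$. There is one root $\ell$ in each window. As $\nu=\xi v^2$ runs over the positive reals,

$$
\sigma=\frac{\nu\hat h}{[1+\nu(\tau-1)]\hat h'}
$$

increases from $0$ to $\sigma_\infty=\hat h/[(\tau-1)\hat h']$. At the outer root, $\sigma<\rho<\sigma_\infty$. At the inner root, note that $z_\infty=1-\sigma_\infty$ obeys $dz_\infty/ds=\sigma_\infty(J-z_\infty)$ and vanishes at the vacuum. Since $J$ is increasing there, $z_\infty\le J<z$.

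Each root therefore fixes a unique $\nu$, after which $A_s$ fixes $v$. So $n_s$ and $r$ alone cannot widen the gap, apart from rounding and the small terms in $\beta$.

**Arbitrary $b$.** We have $J(\ln3.8)>0.11$ and $J(6.4)>0.0659$. For $M^2\ge0$ and $\varphi>v$, Eqs. (22) and (23) then give $\varphi/v>24$, whatever the value of $b$.

These bounds also apply to the potential of [9], which is $\lambda_4\varphi^4/4+A\varphi^4[\ln(\varphi/\mu)-1/4]$ plus a constant. As noted there, the quartic term can be traded for a shift of $\mu$. The actual minimum is then $v=\mu e^{-\lambda_4/4A}$. For the benchmark values $A/\lambda_4=0.01$–$0.03$, $\mu$ itself already exceeds $v$ by more than $e^8$.

### 4.3 Super-glueball Inflation: $\hat h=\tau\ell$

The model of [3] uses the modulus of the gluino condensate in the Veneziano-Yankielowicz Lagrangian [18]. We find

$$
J=\frac\ell{(1+\ell)^2},\qquad \rho=\frac\ell{1+\ell}.\tag{29}
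$$

Now $J$ is invariant under $\ell\to1/\ell$ and has its maximum at $\ell=1$. We have $J(-0.0147)<-0.0147$, $J(0.036)>0.0335$ and $J(27.9)>0.0334$. Hence, **for $b\le100$ and any $\xi$, $M^2$, $\Lambda$ and ${\cal N}$,**

$$
0.992<\frac\varphi\Lambda<1.019\qquad\text{or}\qquad\frac\varphi\Lambda>10^6 .\tag{30}
$$

The solution of [4], with $\ell\simeq2\sqrt{2{\cal N}/3}\simeq12$, again lies in the gap.

In the outer window, $1-\rho=J+(1+\ell)^{-2}<z$ and $\hat hJ>1.2\times10^{12}$. The steps leading to (26) then give

$$
\xi>0,\qquad M^2>0,\qquad H>1.7\times10^4\,\lambda^{1/4}\Lambda .\tag{31}
$$

In the inner window, $|\hat h|<0.0374$, so $H<7\times10^{-4}\lambda^{1/4}\Lambda$. For $\ell<0$ we again have $\xi<0$, $M^2>0$ and $c<0$. For $\ell>0$ we have $\rho<0.0348$, and the steps leading to (28) give

$$
\xi>0,\qquad M^2<-680,\qquad \lambda^{1/4}\Lambda>0.14 .\tag{32}
$$

Both windows are populated, by the argument of section 4.2.

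For arbitrary $b$, note that $J(\ln3.8)>0.24$ and $J(13.1)>0.0658$. With $M^2\ge0$ and $\varphi>\Lambda$, Eqs. (22) and (23) give $\varphi/\Lambda>690$.

### 4.4 Glueball Inflation with a Local Coupling: $w=\Phi$

So far, raising the tilt within the inner window has required a negative bare Einstein term. This is a consequence of coupling gravity to $\Phi^{1/2}$. The local operator of the gauge theory is $\Phi\propto{\rm Tr}\,G^2$ itself. Integer powers of $\Phi$ were mentioned as an option in [2], and curvature-dependent gauge kinetic terms were studied in [19].

We keep the GI potential and take

$$
F=1+\nu\left(1-\frac\Phi{v^4}\right),\qquad M^2=1+\nu,\qquad y=\ln\frac{v^4}\Phi .\tag{33}
$$

We call this model LGI. Here $V=\frac{v^4}2[1-(1+y)e^{-y}]$, $V_\Phi=-y/2$ and $V_{\Phi\Phi}=e^y/(2v^4)$. Equation (5) gives

$$
J=\frac{2(e^y-1-y)}{y^2}-1=2\int_0^1(1-u)\,e^{uy}\,du-1=\frac y3+\frac{y^2}{12}+\dots\tag{34}
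$$

The bound on $\beta$ is unchanged. The function $\rho$ is three times its GI value, so $|\rho|<4$ and (21) applies.

The integral form shows that $J$ increases with $y$ everywhere. Since $J(-0.045)<-0.0148$ and $J(0.101)>0.0336$, **there is no outer window, and**

$$
0.975<\frac\varphi v<1.012,\qquad H<1.2\times10^{-3}\,v .\tag{35}
$$

On the branch $y>0$, the condition $\sigma>0$ gives $\nu>0$. Both $M^2$ and $c$ are then positive, so the tilt is raised with a positive bare Planck mass.

This branch has a simple interpretation. For $\beta\to0$ the kinetic term of $\Phi$ is negligible, and its field equation gives $y=R/R_0$ with $R_0=v^4/\nu$. Substituting back,

$$
{\cal L}=\frac{M^2}2R-\frac{v^4}2\left(1-e^{-R/R_0}\right).\tag{36}
$$

The exponential is the Yang-Mills vacuum energy with $\Lambda^4$ replaced by $\Lambda^4e^{-R/R_0}$. This is what dimensional transmutation gives when $1/g^2$ is shifted in proportion to $R$. The same form of $f(R)$ has been used for dark energy [20]. Here it is generated by the gluon condensate and drives inflation at $R\ll R_0$.

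### 4.5 Predictions in the Inner Window

Near the vacuum, $J\simeq2c(F-1)$. Comparing with (24), (29) and (34) gives $c=1/(6\nu)$ for GI and LGI, and $c=1/(2\nu)$ for SgbI. The normalisation $|h|=F\sqrt U$ then gives

$$
\sqrt\lambda\,v^2=\frac{C}{c}\,\frac FY\sqrt{\frac32\pi^2A_s\,r},\qquad C=\frac16\ ({\rm GI}),\quad\frac12\ ({\rm SgbI}),\quad\frac13\ ({\rm LGI}).\tag{37}
$$

For given ${\cal N}$, the tilt therefore determines both $r$ and the confining scale. The table evaluates (16), (17) and (37) with $A_s=2.1\times10^{-9}$. We use the two central values of $n_s$, and the two fiducial values of ${\cal N}$ adopted in [5] for Starobinsky and Higgs inflation. Scales are in Planck units.

| ${\cal N}$ | $10^5c$ | $F$ | $n_s$ | $r$ | $v$ (GI) | $\lambda^{1/4}\Lambda$ (SgbI) | $v$ (LGI) |
|---|---|---|---|---|---|---|---|
| 51 | 2.20 | 76.7 | 0.9682 | 0.0047 | 0.30 | 0.53 | 0.43 |
| 51 | 3.84 | 79.1 | 0.9728 | 0.0053 | 0.24 | 0.41 | 0.34 |
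| 55 | 1.13 | 81.0 | 0.9682 | 0.0038 | 0.40 | 0.70 | 0.57 |
| 55 | 2.68 | 83.7 | 0.9728 | 0.0044 | 0.27 | 0.47 | 0.38 |

In every row $|\ell|<0.02$, so the truncation (15) affects $c$ at the level of a few percent at most. For GI, the second row has $\xi\simeq7.7\times10^4$, $\nu\simeq4.3\times10^3$, $\varphi/v\simeq1.009$ and $H/v\simeq3\times10^{-4}$.

## 5 Conclusions

We have replaced the small- and large-$\xi$ comparison of composite inflation with data by bounds valid for all $\xi$, $M^2$, $\Lambda$ and ${\cal N}$. They follow from the identity (13), which turns $n_s$ and $r$ into a measurement of the condensate.

The MCI model stays on the Starobinsky line. For GI and SgbI with $b\le100$, the data exclude every field value from a few percent above the vacuum up to $10^3v$ and $10^6v$ respectively. With the original signs of $\xi$ and $M^2$, any fit has a Hubble rate above the confining scale, and a field value beyond the range claimed for the glueball Lagrangian. For $M^2\ge0$, $\varphi>v$ and any number of colours, the weaker bounds $\varphi>24v$ and $\varphi>690v$ still hold.

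Inflation with the condensate close to its vacuum value can nevertheless fit the data. With the coupling $\varphi^2R$, the tilt favoured by DESI requires a negative bare Einstein term. With the local coupling $R\,{\rm Tr}\,G^2$ it does not. In either case $n_s=0.9728$ implies $r\simeq0.0044$–$0.0053$ for ${\cal N}=51$–$55$.

These solutions have a cost. The curvature coupling remains large, and the confining scale is a few tenths of the Planck mass. The observed Planck mass squared is the difference of two terms that are each $\nu\sim10^4$ times larger.

Our bounds are exact consequences of the lowest-order slow-roll formulae (11). We have not included second-order corrections, which we expect to move the window edges by a few percent in $\ell$. We have also not treated horizon exit outside the convex interval around the vacuum, the phase of the gluino condensate, or the Palatini formulation. A calculation of reheating in the inner window would fix ${\cal N}$, leaving $r$ as a function of $n_s$ alone.
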